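# One-point functions, crossing estimates and convergence to SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precompactness theorem of Kemppainen and Smirnov rests on a bound for unforced annulus crossings. We show that this bound is equivalent to a one-point estimate: a point near one boundary arc should rarely lie on the other side of the curve. For lattice models of finite energy, the estimate is needed only in the scaling limit. We also prove, for such models, the prediction that a non-degenerate conformally covariant martingale observable implies the crossing bound. It does so exactly when the parameter $\kappa$ determined by the observable is less than $8$. No correlation inequality, lattice symmetry or reversibility is used. In particular, the interface of the loop $O(n)$ model with arbitrary positive parameters converges to some $\mathrm{SLE}_\kappa$, $0<\kappa<8$, if and only if its left-passage probability has a non-constant conformally invariant limit.

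## 1 Introduction

Proofs that a lattice interface converges to Schramm's SLE usually have two inputs. A martingale observable identifies the Loewner driving function [LSW, Sm], and crossing estimates give compactness of the curves. Building on [AB], Kemppainen and Smirnov [KS] reduced the second input to a single bound, their Condition G2.

This bound concerns all annuli in all slit domains, and it has been verified model by model. The main tool is positive association, as in [CDH, DMT]. For the random-cluster model with $q<1$, where that tool is missing, the recent convergence proof [O] develops a substitute for it.

It was suggested in [KS] that a non-degenerate observable with a conformally invariant limit should by itself imply Condition G2. The evidence came from two examples. One is the harmonic explorer [SS, Proposition 6.3], whose observable is exactly a discrete harmonic function. The other is the spin Ising model [KS, Section 4.2], where the observable is combined with monotonicity. In the general framework of [BR], the crossing condition remains a separate hypothesis. Sheffield and Sun [ShS] avoid it by assuming convergence of driving functions in both directions and towards generic targets, which gives convergence of curves but no crossing bound.

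We prove the suggested implication for lattice models of finite energy and determine its exact range. We also show that conformal invariance is not needed for the crossing bound: an upper bound on a one-point function is both necessary and sufficient.

Our theorems are implications, and they do not establish conformal invariance for any new model. Their hypotheses must hold uniformly over domains. Where crossing estimates are used to prove convergence of the observable itself, as in [O], that use remains.

### 1.1 The setup and the assumptions

We consider families $\Sigma$ of quadruples $(U,a,b,\mathbb P)$, called *members*. Here $U\subsetneq\mathbb C$ is simply connected, $a\ne b$ are prime ends, and $\mathbb P$ is a law on simple curves $\gamma$ running inside $U$ from $a$ to $b$.

A *chart* is a conformal map $\phi:(U,a,b)\to(\mathbb H,0,\infty)$. Any two charts differ by a dilation. The harmonic measure of the left boundary arc is
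$$\theta(z)=\tfrac1\pi\arg\phi(z).$$
The set $U\setminus\gamma$ has a left and a right component. Once a chart is chosen, $g_t$ and $W_t$ denote the Loewner maps and the driving function of $\phi(\gamma)$, so that $\partial_tg_t=2/(g_t-W_t)$.

The family is *stable* if, for every member and every stopping time $\tau$ before the end of the curve, the conditional law of the remaining curve in $(U\setminus\gamma[0,\tau],\gamma(\tau),b)$ is almost surely a member. Families with the domain Markov property are stable. Any other family is made stable by adding its conditional laws.

For a stable family, the conditions of [KS] need only be stated at time zero. Suppose the inner circle of an annulus $A$ meets $\partial U$. A crossing of $A$ is *unforced* if it lies in a component of $U\cap A$ that does not separate $a$ from $b$. A quadrilateral $Q\subset U$ with two opposite sides on $\partial U$ is *avoidable* if it does not separate $a$ from $b$. We write $m(Q)$ for the extremal distance between its other two sides.

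**Condition G2.** There is $C>1$ such that, for every member, every annulus whose radii have ratio at least $C$ has an unforced crossing with probability less than $1/2$.

**Condition C3($\lambda$).** There is $C$ such that $\mathbb P(\gamma\text{ crosses }Q)\le Ce^{-\lambda m(Q)}$ for every member and every avoidable $Q$.

A *gauge* is a continuous non-decreasing function $\psi:[0,1]\to[0,\infty)$ with $\int_0^1\psi(v)\,dv/v<\infty$.

**Condition O.** There is a gauge $\psi$ such that, for every member and every $z\in U$,
$$\mathbb P(z\text{ is not to the right of }\gamma)\le\psi(\theta(z)),\qquad \mathbb P(z\text{ is not to the left of }\gamma)\le\psi(1-\theta(z)).\tag{1}$$

To separate macroscopic from microscopic information, fix a unit of length, which in applications is the lattice spacing. The *thickness* of a chart is $\operatorname{dist}(\phi^{-1}(i),\partial U)$. Approximating a fixed marked domain in the Carathéodory sense, with mesh tending to zero, gives charts whose thickness in lattice units tends to infinity.

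**Condition O$_\infty$.** The bounds (1) hold up to an additive error that tends to zero as $\operatorname{dist}(z,\partial U)\to\infty$, uniformly over members and over $\theta(z)$ in compact subsets of $(0,1)$.

**Condition M.** For every $K<\infty$ there is $c(K)>0$ such that, in every chart of thickness at most $K$ and for each $x=\pm1$,
$$\mathbb P\big(\phi(\gamma)\cap\overline B(x,c(K))=\emptyset\big)\ge c(K).$$

Condition M concerns only bounded scales, and $c(K)$ may decay arbitrarily fast. In Section 4 we deduce it from finite energy.

We next define observables. Let $\mathcal X$ be a non-empty, open, dilation-invariant subset of $\mathbb H^m\times(\mathbb R\setminus\{0\})^{m'}$. Let $f:\mathcal X\to\mathbb C$ be continuous and homogeneous of some real degree, and let $\sigma_j,\sigma_j'$ be real numbers. For $w=(w_j)\in\mathcal X$ put
$$M_t(w)=f\big((g_t(w_j)-W_t)_j\big)\prod_j g_t'(w_j)^{\sigma_j}\,\overline{g_t'(w_j)}^{\,\sigma_j'}.$$
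Define the stopping time
$$\tau_\varepsilon=\inf\{t:\ t\ge\varepsilon^2\text{ or }|W_t|\ge\varepsilon\}.$$

**Definition 1.1.** The family $\Sigma$ *has the observable* $(f,\sigma,\sigma')$ if, for every compact $A\subset\mathcal X$ and all sufficiently small $\varepsilon$,
$$\mathbb E\,M_{\tau_\varepsilon}(w)-f(w)\to0$$
as the thickness of the chart tends to infinity, uniformly over members and over $w\in A$.

Let $\partial$ denote differentiation along the simultaneous horizontal translation of all the $w_j$. The observable is *non-degenerate* if $\partial^2f\neq0$ as a distribution.

Optional stopping gives this property whenever a lattice martingale has a conformally covariant limit; see Section 4.2. Let $L$ be differentiation along the vector field $(2/w_j)_j$, minus multiplication by $2\sum_j(\sigma_jw_j^{-2}+\sigma_j'\bar w_j^{-2})$.

### 1.2 Main theorems

**Theorem 1.2.** *Let $\Sigma$ be stable.*

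1. *Condition G2 is equivalent to Condition O. Moreover, for every $\alpha>0$, Condition O holds with a gauge $C\theta^\alpha$ if and only if Condition C3($\pi\alpha$) holds.*
2. *Condition G2 holds if and only if Conditions O$_\infty$ and M both hold.*

**Theorem 1.3.** *Let $\Sigma$ be a stable family with charts of unbounded thickness and with a non-degenerate observable. Then there is a unique $\kappa\in[0,\infty)$ such that*
$$\tfrac\kappa2\,\partial^2f+Lf=0\tag{2}$$
*in the sense of distributions, and the following statements hold.*

1. *Along any sequence of members and charts with thickness tending to infinity, the driving functions converge in law, locally uniformly, to $\sqrt\kappa B$, where $B$ is a standard Brownian motion.*
2. *Condition G2 holds if and only if $\kappa<8$ and Condition M holds.*
3. *In that case the curves $\phi(\gamma)$ converge in law to $\mathrm{SLE}_\kappa$ along any such sequence.*

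Convergence of curves always refers to the uniform spherical distance modulo reparametrization. It passes to the physical domains when the rescaled inverse charts converge uniformly. See [Ka] for rougher approximations.

**Remark 1.4.** No macroscopic hypothesis can imply Condition M. Indeed, one can add to $\Sigma$ domains of bounded width with longer and longer dead ends, together with deterministic curves that visit those ends. This affects neither Condition O$_\infty$ nor Definition 1.1, but Condition G2 then fails.

### 1.3 The principal application

Consider the hexagonal lattice with edges of length one. An *admissible domain* is a bounded simply connected domain $U$ whose boundary consists of lattice edges, marked at the tips $a,b$ of two boundary slits. We require that no hexagon of $U$ touches both open boundary arcs.

Hexagons touching the left arc are coloured $+$, those touching the right arc are coloured $-$, and the others are *free*. A colouring of the free hexagons determines a simple interface $\gamma$ from $a$ to $b$. Removing a proper initial sequence of its edges leaves an admissible domain.

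A *model* assigns a law on colourings to each admissible domain, subject to two requirements.

- *Finite energy.* Given all other colours, a free hexagon takes each colour with probability at least $\epsilon_0>0$, where $\epsilon_0$ does not depend on the domain.
- *Domain Markov property.* Given its first $k$ edges, the rest of $\gamma$ is distributed as the interface of the slit domain.

The loop $O(n)$ model gives the domain walls the weight $x^{\#\text{edges}}n^{\#\text{loops}}$. It satisfies both requirements for all $n,x>0$, whereas the positive association proved in [DGPS] requires $n\ge1$ and $nx^2\le1$.

In the next theorem $z$ ranges over centres of hexagons. The error $o(1)$ refers to $\operatorname{dist}(z,\partial U)\to\infty$, uniformly over admissible domains and over $\theta(z)$ in compact subsets of $(0,1)$.

**Theorem 1.5.** *Fix a model, for instance the loop $O(n)$ model with any $n,x>0$.*

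1. *Its interfaces satisfy Condition G2 if and only if, for some gauge $\psi$,*
$$\mathbb P(z\text{ is left of }\gamma)\le\psi(\theta(z))+o(1),\qquad \mathbb P(z\text{ is right of }\gamma)\le\psi(1-\theta(z))+o(1).$$
2. *The following are equivalent, and each implies Condition G2.*
   - (a) *There is a continuous non-constant function $u$ on $(0,1)$ with $\mathbb P(z\text{ is left of }\gamma)=u(\theta(z))+o(1)$.*
   - (b) *There is $\kappa\in(0,8)$ such that $\phi(\gamma)$ converges in law to $\mathrm{SLE}_\kappa$ along every sequence of admissible domains and charts with thickness tending to infinity.*

No formula for $u$ is assumed in (a). Conformal invariance of this one probability determines the scaling limit of the whole curve.

### 1.4 Structure of this paper

Section 2 restates the crossing conditions in terms of half-discs. Section 3 proves Theorems 1.2 and 1.3, and Section 4 treats lattice models. The standard estimates (F1)–(F4) used in the proofs are listed in the appendix.

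## 2 Equivalence of conditions

We use the following results of Kemppainen and Smirnov.

**Theorem 2.1** ([KS, Proposition 2.6, Corollary 2.7, Theorem 1.5, Corollary 1.7]). *Let $\Sigma$ be stable.*

1. *Condition G2 is equivalent to C3($\lambda$) holding for some $\lambda>0$. It is also equivalent to the existence of $m_0,c>0$ such that every avoidable $Q$ with $m(Q)\ge m_0$ is crossed with probability at most $1-c$.*
2. *Suppose that Condition G2 holds and that the driving functions converge in law along a sequence of members and charts. Then the curves converge in law, and the limiting curve is driven by the limiting function.*

For $0<r<1$, let $q(r)$ be the supremum of $\mathbb P(\phi(\gamma)\text{ meets }\overline B(x,r))$ over members, charts and $x=\pm1$.

**Lemma 2.2.** *Condition C3($\pi\alpha$) is equivalent to a bound $q(r)\le Cr^\alpha$. Condition G2 holds if and only if $q(r)<1$ for some $r$. In particular, Condition G2 implies Condition M.*

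*Proof.* A curve that meets $\overline B(1,r)$, where $r<1/2$, crosses the half-annulus $\{r<|w-1|<1/2\}\cap\mathbb H$. This is an avoidable quadrilateral of modulus $\frac1\pi\log\frac1{2r}$.

For the converse we follow [KS, Section 1.4]. Let $Q\subset\mathbb H$ be avoidable, and let $S$ be the interior side of $Q$ that $Q$ separates from $0$ and $\infty$. Let $x\neq0$ be an endpoint of $S$, and put $\rho=\max_{w\in S}|w-x|$.

Reflecting $Q$ in $\mathbb R$ gives a ring of modulus $m(Q)/2$ that separates $S$ from $0$ and $\infty$. Teichmüller's estimate [Ah, Chapter 4] gives
$$e^{\pi m(Q)}\le16\,(1+|x|/\rho).$$
Rescale the chart so that $|x|=1$. If $m(Q)$ is large, every crossing of $Q$ then meets $\overline B(x,32e^{-\pi m(Q)})$. The claims follow from Theorem 2.1(1). ∎

## 3 Proofs of the main theorems

We work in a chart and write $\gamma$ for $\phi(\gamma)$. We give the arguments for the point $1$; those for $-1$ follow by reflection. Put
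$$H_t=\mathbb H\setminus\gamma[0,t],\qquad h_t=\frac{g_t-W_t}{g_t(1)-W_t},\qquad R_t=h_t'(1),\qquad \theta_t=\tfrac1\pi\arg h_t.$$
Thus $h_t$ maps $(H_t,\gamma(t),1,\infty)$ onto $(\mathbb H,0,1,\infty)$. The denominator $g_t(1)-W_t$ is positive and continuous, because $\gamma$ does not return to $\mathbb R$.

### 3.1 The conformal centre

A curve can approach the boundary along a very thin passage, so no fixed point near its tip need end up on its left. We therefore follow an auxiliary point, which has a fixed conformal position relative to the tip, $1$ and $\infty$.

Fix $0<p\le1/8$ and define
$$\xi_0=e^{i\pi(1-2p)},\qquad \xi_t=h_t^{-1}(\xi_0).$$
The path $t\mapsto\xi_t$ is continuous, and $|\xi_0-1|>1$. The boundary of $H_t$ consists of the left arc, the arc from the tip to $1$, and the half-line $(1,\infty)$. Seen from $\xi_t$, these have harmonic measures $1-2p$, $p$ and $p$, respectively.

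**Lemma 3.1.** *There is $c_1=c_1(p)\in(0,1/3]$ such that the following hold for every simple curve.*

1. *Every $w$ with $|w-\xi_t|\le c_1\operatorname{Im}\xi_t$ satisfies*
$$p\le1-\theta_t(w)\le4p\qquad\text{and}\qquad\operatorname{dist}(w,\partial H_t)\ge c_1\operatorname{Im}w.\tag{3}$$
2. *If $\gamma$ first meets $\overline B(1,r)$, $r<1$, at time $t$, then $|\xi_t-1|\le2r/p$.*
3. *With $C_p=2\cot(\pi p)$, we have $R_t\le C_p\operatorname{Im}\xi_t/|\xi_t-1|^2$.*

*Proof.* (1) Let $d=\operatorname{dist}(\xi_t,\partial H_t)$ and $y=\operatorname{Im}\xi_t$. Brownian motion from $\xi_t$ exits $H_t$ through $(1,\infty)$ with probability $p$. To do so it must travel a distance at least $y$. Beurling's estimate (F1) gives $p\le C(d/y)^{1/2}$, so $d\ge3c_1y$ for a suitable $c_1$.

The function $1-\theta_t$ is positive and harmonic in $B(\xi_t,d)$, and equals $2p$ at the centre. By Harnack's inequality it lies in $[p,4p]$ on $\overline B(\xi_t,d/3)$. For $w$ as in the statement we also have $\operatorname{dist}(w,\partial H_t)\ge2c_1y\ge c_1\operatorname{Im}w$.

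(2) The straight segment from $1$ to $\gamma(t)$ is a crosscut of $H_t$ contained in $\overline B(1,r)$. It separates the boundary arc between the tip and $1$ from the other two arcs. On whichever side $\xi_t$ lies, the opposite side carries harmonic measure at least $p$. So Brownian motion from $\xi_t$ meets $\overline B(1,r)$ before $\mathbb R$ with probability at least $p$. By (F3), this probability is at most $2r/|\xi_t-1|$.

(3) Let $P_D$ denote the Poisson kernel of a domain $D$. Conformal covariance and monotonicity in the domain give
$$R_t\,P_{\mathbb H}(\xi_0,1)=P_{H_t}(\xi_t,1)\le P_{\mathbb H}(\xi_t,1).$$
Here $\pi P_{\mathbb H}(w,1)=\operatorname{Im}w/|w-1|^2$, which equals $\frac12\tan(\pi p)$ at $w=\xi_0$. ∎

Let $E(w)$ be the event that (3) holds at some time $t$. For $0<s\le1/2$ let $\Gamma_s=\{w\in\mathbb H:|w-1|=s\}$.

**Lemma 3.2.** *For every random simple curve and every $y_0\ge0$,*
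$$\mathbb P\big(\exists t:\ \xi_t\in\Gamma_s,\ \operatorname{Im}\xi_t\ge y_0\big)\le\frac1{c_1}\int_{\Gamma_s\cap\{\operatorname{Im}w\ge y_0/2\}}\mathbb P(E(w))\,\frac{|dw|}{\operatorname{Im}w}.\tag{4}$$

*Proof.* Suppose that $\xi_t\in\Gamma_s$, and put $y=\operatorname{Im}\xi_t$. The disc $\overline B(\xi_t,c_1y)$ cuts from $\Gamma_s$ an arc of length at least $2c_1y$. On this arc $y/2\le\operatorname{Im}w\le2y$, and $E(w)$ occurs by Lemma 3.1(1). The integral of $\mathbf 1_{E(w)}|dw|/\operatorname{Im}w$ over the arc is therefore at least $c_1$. Take expectations. ∎

### 3.2 Proof of Theorem 1.2(1)

Assume Condition O. Since $\psi(0)=0$, we can fix $p$ with $\psi(4p)\le1/4$.

On $E(w)$, the first time at which (3) holds is a stopping time. By stability and the second bound in (1), the conditional probability at that time that $w$ ends up to the left of $\gamma$ is at least $1/2$. The first bound in (1) now gives
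$$\mathbb P(E(w))\le2\,\mathbb P(w\text{ is left of }\gamma)\le2\psi(\theta(w)).\tag{5}$$

Put $\Psi(v)=\int_0^v\psi(v')\,dv'/v'$. For $w=1+se^{i\vartheta}\in\Gamma_s$ we have $\theta(w)\le s\sin\vartheta$. Hence
$$\int_{\Gamma_s}\psi(\theta(w))\frac{|dw|}{\operatorname{Im}w}\le2\int_0^{\pi/2}\frac{\psi(s\sin\vartheta)}{\sin\vartheta}\,d\vartheta\le\pi\Psi(2s).\tag{6}$$

Let $r\le p/4$ and $s=2r/p$. If $\gamma$ meets $\overline B(1,r)$, then $\xi$ meets $\Gamma_s$, by Lemma 3.1(2) and continuity. Combining (4), with $y_0=0$, with (5) and (6) yields
$$q(r)\le\frac{2\pi}{c_1}\,\Psi(4r/p).$$
The right side tends to zero with $r$, and it is $O(r^\alpha)$ when $\psi(\theta)=C\theta^\alpha$. Lemma 2.2 gives Condition G2 and, in the second case, C3($\pi\alpha$).

Conversely, suppose that $q(r)\le Cr^\alpha$. Let $\theta(z)<1/4$, and choose the chart with $\operatorname{Re}\phi(z)=1$. If $z$ is not to the right of the curve, then the curve meets the vertical segment from $1$ to $\phi(z)$. This has probability at most $q(\tan\pi\theta(z))\le C'\theta(z)^\alpha$. Enlarging $C'$ covers $\theta(z)\ge1/4$, and the second bound in (1) is symmetric. By Theorem 2.1 and Lemma 2.2, Condition G2 gives such a bound on $q$ for some $\alpha>0$. ∎

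### 3.3 Passing to the lattice scale

Macroscopic hypotheses say nothing in thin charts. The next proposition shows that it suffices for a small target to shrink on average in thick charts. The procedure in its proof stops at the first thin chart, so Condition M is used only once.

By a *rule* we mean a stopping time given by a fixed functional of the curve in the chart. A rule may take as its value the terminal time of the curve, in which case we set $R_\tau=0$.

**Proposition 3.3.** *Let $\Sigma$ be stable and satisfy Condition M. Suppose that there are $\beta,c,\varepsilon,K>0$, a number $\eta\in(0,1/2]$ and a rule $\tau\ge\tau_\varepsilon$ such that, in every chart of thickness at least $K$,*
$$\gamma[0,\tau]\cap B(1,\eta)=\emptyset\quad\text{a.s.},\qquad \mathbb E\,R_\tau^\beta\le1-c.$$
*Suppose that the mirror statement holds at $-1$. Then $\Sigma$ satisfies Condition G2.*

*Proof.* Choose $r_*\in(0,\eta)$ so small that
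$$r_*\le c(K)\qquad\text{and}\qquad(1-r_*/\eta)^{-2\beta}(1-c)\le1,$$
where $c(K)$ comes from Condition M. Fix a member and any chart $\phi_0$. Put $r_0=2^{-1/\beta}r_*$, and call $\phi_0^{-1}(\overline B(1,r_0)\cap\mathbb H)$ the *target*.

We define recursively charts $\phi_k$ of the successive slit domains, and radii $r_k$ such that $\phi_k$ maps the target into $\overline B(1,r_k)$. Stop if $r_k>r_*$ or if $\phi_k$ has thickness less than $K$. Otherwise run the curve until the time $\tau$ of the chart $\phi_k$. The target is not met during this step. Set
$$\phi_{k+1}=h_\tau\circ\phi_k,\qquad r_{k+1}=r_kR_\tau(1-r_*/\eta)^{-2}.$$
If the curve ends during the step, stop with $r_{k+1}=0$.

By reflection, $h_\tau$ is univalent on $B(1,\eta)$, and it fixes $1$. Koebe's growth theorem shows that $\phi_{k+1}$ maps the target into $\overline B(1,r_{k+1})$.

By stability and the choice of $r_*$, the stopped sequence $r_k^\beta$ is a non-negative supermartingale. With probability at least $1/2$, it therefore never exceeds $r_*^\beta$. On this event there are three possibilities.

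- *The procedure stops at a thin chart.* Then $r_k\le c(K)$. By Condition M, the rest of the curve avoids the target with conditional probability at least $c(K)$.
- *The curve ends during a step.* Then it has avoided the target.
- *The procedure never stops.* Work in the chart $\phi_0$, and let $Y$ be the value of $g_t(1)-W_t$ at the start of a step. That step lasts at least until time has advanced by $\varepsilon^2Y^2$ or $W$ has moved by $\varepsilon Y$. On a compact time interval, $Y$ is bounded below and $W$ is uniformly continuous. So the steps exhaust the curve, which again avoids the target.

Thus the target is avoided with probability at least $c(K)/2$. Together with the mirror argument, this gives $q(r_0)<1$, and Lemma 2.2 applies. ∎

### 3.4 Proof of Theorem 1.2(2)

Condition G2 implies Conditions O and M, by part (1) and Lemma 2.2. For the converse, assume O$_\infty$ and M. Choose the following constants in order:

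- $p\le1/8$ with $\psi(4p)\le1/4$;
- $s\le1/2$ with $(2\pi/c_1)\Psi(2s)\le1/4$;
- $\beta>0$ with $(C_p/s)^\beta\le3/2$;
- $y\in(0,1/C_p)$ with $(C_py)^\beta\le1/8$.

Let $\tau$ be the first time at which
$$|\xi_t-1|\le s\qquad\text{or}\qquad\operatorname{Im}\xi_t\le y|\xi_t-1|^2,$$
or the terminal time if there is no such time. Neither inequality holds at $t=0$. By (F4), $\xi_t=\xi_0+O(\varepsilon)$ for $t\le\tau_\varepsilon$, so $\tau\ge\tau_\varepsilon$ for a fixed small $\varepsilon$. By Lemma 3.1(2), $\gamma[0,\tau]$ avoids $B(1,ps/4)$.

Let $A$ be the event that $\xi_\tau\in\Gamma_s$. On $A$ we have $\operatorname{Im}\xi_\tau\ge ys^2$. We apply (4) with $y_0=ys^2$, so that only points $w$ of a fixed compact arc are involved.

Let the chart have thickness at least $K$. By Koebe's theorems, $\phi^{-1}(w)$ is at distance at least a constant times $K$ from the boundary of the current physical domain, both initially and whenever (3) holds. At those times $\theta_t(w)$ lies in a fixed compact subset of $(0,1)$. Condition O$_\infty$ therefore gives (5) with an additive error that tends to zero as $K\to\infty$. By (4) and (6), $\mathbb P(A)\le1/2$ for large $K$.

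Lemma 3.1(3) gives $R_\tau\le C_p/s$ on $A$, and $R_\tau\le C_py$ off $A$. Hence
$$\mathbb E\,R_\tau^\beta\le\tfrac12\cdot\tfrac32+\tfrac18<1,$$
and Proposition 3.3 completes the proof. ∎

### 3.5 Moments of the driving function

The next lemma is a version of the key estimate of [LSW], which underlies the martingale principle of [Sm]. The point here is that no formula or smoothness is assumed for $f$. Write $\tau=\tau_\varepsilon$ and $W=W_\tau$.

**Lemma 3.4.** *Under the hypotheses of Theorem 1.3, there is a unique $\kappa\in[0,\infty)$ satisfying (2). There are also constants $C,c>0$ such that, for each small $\varepsilon$ and all charts of thickness at least some $K(\varepsilon)$,*
$$|\mathbb E\,W|\le C\varepsilon^3,\qquad|\mathbb E\,W^2-\kappa\,\mathbb E\,\tau|\le C\varepsilon^3,\qquad\mathbb E\,\tau\ge c\varepsilon^2.\tag{7}$$

*Proof.* Let $\chi$ be a smooth test function with compact support in $\mathcal X$. We claim that
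$$\int\chi M_\tau=\big\langle f-W\,\partial f+\tfrac12W^2\partial^2f+\tau Lf,\ \chi\big\rangle+O_\chi(\varepsilon^3).\tag{8}$$

For smooth $f$, this is Taylor's formula applied to (F4). For continuous $f$, change variables by $w_j\mapsto g_\tau(w_j)-W$. The left side becomes $\int f\tilde\chi$, where $\tilde\chi$ does not depend on $f$. By (F4) and the smoothness of $\chi$,
$$\tilde\chi=\chi+W\chi_1+W^2\chi_2+\tau\chi_3+O(\varepsilon^3)$$
uniformly, with supports in a fixed compact set. The smooth case identifies the functions $\chi_1,\chi_2,\chi_3$, and (8) follows.

Take expectations in (8). In sufficiently thick charts the error in Definition 1.1 is at most $\varepsilon^3$ on the support of $\chi$. Thus
$$-\langle\partial f,\chi\rangle\,\mathbb E\,W+\tfrac12\langle\partial^2f,\chi\rangle\,\mathbb E\,W^2+\langle Lf,\chi\rangle\,\mathbb E\,\tau=O_\chi(\varepsilon^3).\tag{9}$$

By non-degeneracy we can fix $\chi$ such that the first two brackets are non-zero. The distributions $\partial^2f$ and $Lf$ are homogeneous of the same degree, and the degree of $\partial f$ is greater by one. Apply (9) to $\chi(\cdot/2)$ and divide by a power of $2$. The result is (9) with its first term doubled.

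Subtracting the two equations gives the first estimate in (7). The second then holds with
$$\kappa=-2\langle Lf,\chi\rangle/\langle\partial^2f,\chi\rangle\in\mathbb C.$$
Since $W^2+\tau\ge\varepsilon^2$, we get $|1+\kappa|\,\mathbb E\,\tau\ge\varepsilon^2/2$ for small $\varepsilon$. This gives the third estimate.

It follows that $\kappa=\mathbb E\,W^2/\mathbb E\,\tau+O(\varepsilon)$. Arbitrarily thick charts exist, so we may let $\varepsilon\to0$ and conclude that $\kappa\in[0,\infty)$.

Finally, insert (7) into (9) for an arbitrary test function, divide by $\mathbb E\,\tau$ and let $\varepsilon\to0$. This gives (2). Uniqueness follows from $\partial^2f\ne0$. ∎

### 3.6 Proof of Theorem 1.3

**Convergence of driving functions.** We follow the scheme of [LSW, Section 3.3]. Fix $T$, and let $S$ be the first time at which $t=T$ or $|W_t|=T$.

For $t\le S$ put $\zeta=g_t^{-1}(W_t+i)$. The Loewner equation gives
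$$\operatorname{Im}\zeta\ge1,\qquad|\zeta|\le3T+1,\qquad|g_t'(\zeta)|\le e^{2T}.$$
By Koebe's theorems, the chart $g_t\circ\phi-W_t$ of the slit domain has thickness at least $c(T)$ times that of $\phi$.

Fix $\varepsilon$, and apply the rule $\tau_\varepsilon$ repeatedly in these charts. This gives times $t_k$, up to the first one beyond $S$. If $\phi$ is thick enough, (7) holds conditionally at each step. The third estimate in (7) shows that the expected number of steps is $O(\varepsilon^{-2})$.

Subtract from the increments of $W_{t_k}$ their conditional means. We obtain a martingale with increments at most $2\varepsilon$, whose maximal distance from $W_{t_k}$ is $O(\varepsilon)$ in $L^1$. By (7), its predictable variation is within $O(\varepsilon)$, in the same sense, of $\kappa$ times the sum of the conditional means of the time increments. The time increments are at most $\varepsilon^2$, so Doob's inequality shows that this sum is within $O(\varepsilon)$ of $t_k$.

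Between consecutive times $t_k$, the function $W$ moves by at most $\varepsilon$. Let $\varepsilon\to0$ slowly as the thickness tends to infinity. The martingale functional central limit theorem gives convergence to $\sqrt\kappa B$ up to time $S$. Since $T$ is arbitrary, statement (1) follows.

**Sufficiency in (2).** Suppose that $\kappa<8$ and that Condition M holds. Choose $\beta>0$ with $\kappa(\beta+1)<8$, and let $\tau=\tau_\varepsilon$. By (F4),
$$R_\tau^\beta=\Big(\frac{g_\tau'(1)}{g_\tau(1)-W_\tau}\Big)^\beta=1+\beta W_\tau+\tfrac12\beta(\beta+1)W_\tau^2-4\beta\tau+O(\varepsilon^3).$$
For SLE and $\beta=8/\kappa-1$, the process $R_t^\beta$ is the familiar boundary local martingale. In our setting, (7) gives
$$\mathbb E\,R_\tau^\beta\le1-\beta\Big(4-\frac{\kappa(\beta+1)}2\Big)c\,\varepsilon^2+O(\varepsilon^3)$$
in charts of thickness at least $K(\varepsilon)$.

Fix $\varepsilon\le1/8$ so small that the right side is less than $1$. By (F4), $\gamma[0,\tau]$ avoids $B(\pm1,1/2)$. The computation at $-1$ differs only in the sign of $W_\tau$. Proposition 3.3 gives Condition G2.

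**Statement (3) and necessity in (2).** Suppose that Condition G2 holds. Then Condition M holds by Lemma 2.2. By statement (1) and Theorem 2.1(2), the curves converge to $\mathrm{SLE}_\kappa$.

Meeting an open disc is an open condition on curves, so the limit meets $B(1,r)$ with probability at most $q(r)$. This bound tends to zero with $r$. For $\kappa\ge8$, however, SLE almost surely passes through $1$ [RS, Section 6]. Hence $\kappa<8$. ∎

## 4 Interfaces in statistical physics and Condition M

Fix a model as in Section 1.3. Let $\Sigma$ consist of its interface laws and their conditional laws at all stopping times. This family is stable.

A member of $\Sigma$ is either the interface law of an admissible domain, or is obtained by first completing a prescribed edge and then continuing with such a law, unless that edge ends at $b$. Call a hexagon *known* if its colour is fixed once the prescribed edge has been completed.

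### 4.1 Finite energy

**Proposition 4.1.** *The family $\Sigma$ satisfies Condition M.*

*Proof.* We first check that there is a universal $c_0>0$ such that $\theta\ge c_0$ on every known $+$ hexagon $h$.

Such a hexagon touches the left arc or borders the prescribed edge on its left. It does not touch the open right arc. The lattice is trivalent, so within inner distance $1/4$ of $h$ the right arc can contain only pieces of the right banks of the slits at the two marked points.

Let $z\in h$, and let $d$ be the minimum of $1$ and the inner distance from $z$ to the right arc. We can join $z$ to the left arc by a path of length at most $Cd$ that stays at inner distance at least $d/C$ from the right arc. If $z$ is close to a marked point, follow the circle around that point to the left bank of its slit. Otherwise move inside $h$ to the left arc, or first to a fixed small circle around the tip. Harnack's inequality along this path, with Beurling's estimate at its end, gives $\theta(z)\ge c_0$. By continuity, the bound holds on $\overline h\cap U$.

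Fix $s>0$ so small that $\theta<c_0$ on $\overline B(1,3s)\cap\mathbb H$. Let $\phi$ have thickness at most $K$, and put $z_0=\phi^{-1}(1+2is)$. By Koebe's theorems, $\operatorname{dist}(z_0,\partial U)\le CK$.

Run Brownian motion from $z_0$ until it leaves $U$. With a universal positive probability, its image in the chart stays in $\{s<|w-1|<3s\}$ and exits through $(1+s,1+3s)$. The same holds with the exit interval $(1-3s,1-s)$. By (F1), for a large universal $C'$, each of these events still has positive probability if we also require the path to stay in $B(z_0,C'K)$.

Take one path of each kind, and let $S$ be their union. Then $S$ separates $\phi^{-1}(\overline B(1,s/2)\cap\mathbb H)$ from $a$ and $b$. It meets at most $N=N(K)$ closed hexagons. Since $\theta<c_0$ on $S$, none of them is a known $+$ hexagon.

By finite energy, all these hexagons have colour $-$ with probability at least $\epsilon_0^N$. Every point of the interface lies on the boundary of a $+$ hexagon, so on this event $\gamma$ avoids $S$. The argument at $-1$ is symmetric, and Condition M holds with $c(K)=\min(s/2,\epsilon_0^N)$. ∎

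### 4.2 Lattice observables

Completing an edge has a negligible macroscopic effect. By (F1), a segment of length at most one attached to the tip has harmonic measure $O(d^{-1/2})$ from a point at distance $d$ from the boundary. Completing it therefore changes $\theta$ at that point by $o(1)$, and the segment has diameter $o(1)$ in thick charts. If the edge ends at $b$, then $\theta$ is already within $o(1)$ of $0$ or $1$ at all such points.

Consequently, the hypotheses of Theorem 1.5 extend from admissible domains to all members of $\Sigma$.

*Proof of Theorem 1.5.* (1) A point $z$ lies in at most three closed hexagons. If $z$ is not to the right of $\gamma$, then the centre of one of them is to the left. Far from the boundary, the values of $\theta$ at $z$ and at these centres differ by $o(1)$. So the stated bounds imply Condition O$_\infty$ with gauge $3\psi$, and the converse implication is immediate. Apply Theorem 1.2(2) and Proposition 4.1.

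(2) Assume (a), and put $f(w)=u(\frac1\pi\arg w)$. For $w$ in a compact subset of $\mathbb H$, let $z$ be a hexagon centre nearest to $\phi^{-1}(w)$.

The conditional probability that $z$ is left of $\gamma$, given the curve up to time $t$, is a bounded martingale. In thick charts and for $t\le\tau_\varepsilon$, it equals $f(g_t(w)-W_t)+o(1)$ by (a). Optional stopping shows that $\Sigma$ has the observable $(f,0,0)$.

Write $f(w)=v(X)$, where $X=\operatorname{Re}w/\operatorname{Im}w$. The function $v$ is bounded and non-constant, so $v''\neq0$ and the observable is non-degenerate. Equation (2) becomes
$$\frac\kappa2\,v''+\frac{4X}{1+X^2}\,v'=0.$$
If $\kappa=0$, then $v$ is constant on each half-line, and hence constant by continuity. So $\kappa>0$ and
$$v'=C(1+X^2)^{-4/\kappa},\qquad C\ne0.$$
Boundedness of $v$ forces $\kappa<8$. Theorem 1.3 and Proposition 4.1 now give Condition G2 and (b).

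Conversely, assume (b). Take any sequence of domains and centres with $\operatorname{dist}(z,\partial U)\to\infty$ and $\theta(z)\to\theta\in(0,1)$. Choose charts with $|\phi(z)|=1$; their thickness tends to infinity.

For $\kappa<8$, SLE almost surely avoids $e^{i\pi\theta}$. Its side is determined by a winding number, which is continuous at curves avoiding that point. The left-passage probabilities therefore converge to the value given by Schramm's formula [Sc], which is a continuous non-constant function of $\theta$. This proves (a). ∎

The same optional stopping argument applies to covariant observables. Suppose that $F_{U,a,b}(z)$ is a martingale at integer times, until the interface comes within a bounded distance of $z$. Suppose also that
$$F_{U,a,b}(z)=N(\phi)\,\phi'(z)^\sigma\big(f(\phi(z))+o(1)\big)$$
as the thickness tends to infinity, uniformly over admissible domains and locally uniformly in $\phi(z)$. Here $N(\phi)\ne0$ is assumed to be unchanged when $\phi$ is replaced by $g_t\circ\phi-W_t$, as is the case for a normalization at $b$. Stopping at the first integer time after $\tau_\varepsilon$ verifies Definition 1.1.

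For the parafermionic observable of [Sm], the conjectured limit is $f(w)=w^{-2\sigma}$. Equation (2) then reads $\kappa\sigma(2\sigma+1)=6\sigma$, and we obtain the following.

**Corollary 4.2.** *Suppose that a model has a martingale observable converging in the above sense to $f(w)=w^{-2\sigma}$, with $\sigma>-1/8$ and $\sigma\ne0$. Then its interfaces satisfy Condition G2 and converge to $\mathrm{SLE}_{6/(2\sigma+1)}$.*

## A Some facts about conformal maps

The following facts are standard; see [La, Chapters 3 and 4].

**(F1) Beurling's estimate.** Let $D$ be simply connected and $d=\operatorname{dist}(z,\partial D)$. Brownian motion from $z$ reaches distance $R$ from $z$ before leaving $D$ with probability at most $C(d/R)^{1/2}$.

**(F2) Koebe's theorems.** If $F$ is univalent on a simply connected domain $D$, then $\operatorname{dist}(F(w),\partial F(D))$ is comparable to $|F'(w)|\operatorname{dist}(w,\partial D)$. It changes by a bounded factor over bounded hyperbolic distances. If $F$ is univalent on $B(x,\eta)$, then for $w$ in this disc
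$$|F(w)-F(x)|\le|F'(x)|\,|w-x|\,(1-|w-x|/\eta)^{-2}.$$

**(F3) Half-discs.** Let $|w-1|>r$. Brownian motion from $w\in\mathbb H$ meets $\overline B(1,r)$ before $\mathbb R$ with probability at most $\frac4\pi\arctan(r/|w-1|)$, which is less than $2r/|w-1|$.

**(F4) Small Loewner hulls.** For $t\le\tau_\varepsilon$ the curve lies in $\overline B(0,4\varepsilon)$. In particular, $\tau_\varepsilon$ precedes the end of the curve. Extend $g_t$ by reflection. Integrating the Loewner equation gives, uniformly on compact subsets of $\mathbb C\setminus\{0\}$,
$$g_t(w)=w+\frac{2t}w+O(\varepsilon^3),\qquad g_t'(w)=1-\frac{2t}{w^2}+O(\varepsilon^3).$$
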